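\documentclass[10pt,leqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=15cm,textheight=22cm,centering]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\let\div\relax
\DeclareMathOperator{\div}{div}

\title[The free-boundary condition for long-range interaction]{A short proof of the free-boundary condition for variational problems with long-range interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

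\begin{document}

\begin{abstract}
We give short proofs of the results of Soave, Tavares, Terracini and Zilio on Dirichlet and spectral minimization problems for densities whose supports are at least one unit apart: existence, Lipschitz continuity, geometry of the supports, and the free-boundary condition. The main observation is that a truncation turns any deformation respecting the constraint to first order into an admissible one. This yields a first-variation inequality which requires no regularity of the free boundary. The free-boundary condition follows, without the curvature hypothesis of the original statement.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns two minimization problems introduced by Soave, Tavares, Terracini and Zilio in \cite{STTZ}. Throughout, $N,k\ge2$ and $\Omega\subset\R^N$ is a bounded domain. Functions are extended by zero outside their domain, and $\supp$ denotes the essential support. We call $\bv=(v_1,\dots,v_k)$ \emph{separated} if
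\[
\dist(\supp v_i,\supp v_j)\ge1\qquad\forall i\ne j.
\]

\noindent\textbf{Problem (A)} Set $\Omega_1=\{x:\dist(x,\Omega)<1\}$, and fix a separated vector $\mathbf f$ of nonnegative functions in $H^1(\Omega_1)\cap C(\overline{\Omega_1})$. Minimize
\[
\sum_{i=1}^k\int_\Omega|\nabla v_i|^2
\]
among separated $\bv\in H^1(\Omega_1,\R^k)$ with $\bv=\mathbf f$ a.e.\ in $\Omega_1\setminus\Omega$.

\medskip

\noindent\textbf{Problem (B)} Fix $F\in C^1((0,\infty)^k)$ with positive partial derivatives, such that $F\to+\infty$ when any one variable tends to $+\infty$ and the others are fixed. Minimize
\[
F(\lambda_1(\omega_1),\dots,\lambda_1(\omega_k))
\]
among $k$-tuples of nonempty open sets $\omega_i\subset\Omega$ at mutual distance at least $1$. Here $\lambda_1(\omega)$ is the first Dirichlet eigenvalue of $\omega$, and we assume that such $k$-tuples exist.

\medskip

If the supports are only required to be disjoint, the interface is well understood, and the normal derivatives on its two sides have the same modulus \cite{CL,TT}. Segregation at a positive distance was first studied by Caffarelli, Patrizi and Quitalo \cite{CPQ}, for limits of competition-diffusion systems. In a nonvariational case they related the normal derivatives at facing points through the curvatures; see \cite{CT} for recent work on that model. The corresponding relation for (A) and (B), which involves the squared derivatives, was found in \cite{STTZ}. Lipschitz bounds uniform in the interaction distance were later obtained in \cite{STZ}.

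The only proof of this relation that we know is the original one. It moves one free boundary and rebuilds the other as an exact parallel surface. The constraint is then verified through plane sections and an ODE comparison. Finally, one solves the equations in the new domains and differentiates their energies with Hadamard-type formulae. We replace this construction by one explicit competitor,
\begin{equation}\label{competitor}
v_i^t=(u_i-tL\zeta)^+\circ(\mathrm{Id}+tX)^{-1},
\end{equation}
where $L$ is a Lipschitz constant of the minimizer $\bu$. The truncation makes the supports recede by at least $t\zeta$. Hence admissibility follows from the triangle inequality and compactness, and the energy is estimated by a change of variables.

\subsection{Main results}

The three theorems below cover the main results of \cite{STTZ}, namely Theorems 1.1--1.5 of its arXiv version.

\begin{theorem}\label{thm:ex}
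Problems \textup{(A)} and \textup{(B)} have minimizers.
\end{theorem}

By a \emph{solution} $\bu$ we mean either a minimizer of (A), in which case we set $\mu_i=0$, or a vector of nonnegative first eigenfunctions of an optimal partition for (B). In the latter case we set $\mu_i=\lambda_1(\omega_i)$ and normalize by
\begin{equation}\label{norm}
\int_\Omega u_i^2=\pa_iF(\mu_1,\dots,\mu_k).
\end{equation}
We write $K_i=\supp u_i$ and $S_i=\{x\in\Omega:u_i(x)>0\}$.

\begin{theorem}\label{thm:prop}
Every solution is nonnegative and has the following properties, for each $i$.
\begin{enumerate}
\item $u_i$ is locally Lipschitz in $\Omega$, so $S_i$ is open. In problem \textup{(B)}, if $\Omega$ satisfies a uniform exterior sphere condition, then $u_i$ is Lipschitz in $\overline\Omega$.
\item $-\Delta u_i\le\mu_iu_i$ weakly in $\Omega$, with equality in $S_i$.
\item For every $x\in\pa S_i\cap\Omega$ there are $j\ne i$ and $y\in\pa K_j$ with $|x-y|=1$. The ball $B_1(y)$ is disjoint from $S_i$, and all components of $\bu$ vanish in $B_1(x)\cap B_1(y)$.
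\item $\cH^{N-1}(\pa S_i\cap\Omega)<\infty$. In particular, the free boundary has zero Lebesgue measure and Hausdorff dimension at most $N-1$.
\end{enumerate}
\end{theorem}

Where $\pa S_i\cap\Omega$ is a $C^2$ hypersurface, (3) shows that $S_i$ lies on only one side of it. We denote by $\nu_i$ the outer unit normal and by $\chi^i_1,\dots,\chi^i_{N-1}$ the eigenvalues of $-D\nu_i$ on the tangent space. With this sign convention, which is that of \cite{STTZ}, (3) gives $\chi_h^i\le1$.

\begin{theorem}[Free-boundary condition]\label{thm:fb}
Let $\bu$ be a solution, and suppose that $\pa S_i$ is a $C^m$ hypersurface, $2\le m\le\infty$, near a point $x_0\in\pa S_i\cap\Omega$. Then $y_0=x_0+\nu_i(x_0)$ belongs to $\pa K_j$ for some $j\neq i$, and it is the only point of $\bigcup_{l\ne i}K_l$ at distance $1$ from $x_0$. If $y_0\in\Omega$, then $\chi_h^i(x_0)<1$ for all $h$, the sets $\pa K_j$ and $\pa S_j$ coincide near $y_0$ with a $C^m$ hypersurface, and
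\begin{equation}\label{fbc}
\frac{(\pa_\nu u_i(x_0))^2}{(\pa_\nu u_j(y_0))^2}
=\prod_{h=1}^{N-1}\bigl(1-\chi_h^i(x_0)\bigr)
=\prod_{h:\ \chi_h^i(x_0)\ne0}\left|\frac{\chi_h^i(x_0)}{\chi_h^j(y_0)}\right|.
\end{equation}
Curvatures with the same index refer to the same principal direction, and an empty product equals $1$.
\end{theorem}

\begin{remark}
In \cite{STTZ} the inequality $\chi^i_h(x_0)<1$ is a hypothesis. Here it comes from Lemma \ref{lem:nondeg}, which we need in any case to exclude a second sheet of $\pa S_j$ through $y_0$.
\end{remark}

\begin{remark}
In problem (B), the left side of \eqref{fbc} depends on the normalization of the eigenfunctions. The statement in \cite{STTZ} does not specify one, and the proof there uses unit $L^2$ norms. For the sum of the eigenvalues this agrees with \eqref{norm}. For general $F$ and unit norms, Theorem \ref{thm:fb} shows that the products in \eqref{fbc} must be multiplied by $\pa_jF(\mu)/\pa_iF(\mu)$, where $\mu=(\mu_1,\dots,\mu_k)$.
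\end{remark}

\begin{remark}
Several ingredients are borrowed. The relaxation of (B) and the barrier approach to Lipschitz continuity are from \cite{STTZ}. The ratio of areas of parallel surfaces is already the source of the curvature factor in \cite{CPQ}. Lemma \ref{lem:level} is known, see \cite{RW}, and finite perimeter was obtained in this context in \cite{CPQ,STZ}. Inner variations and truncations are standard in free boundary problems \cite{AC}. That a separation of size $r$ costs $O(r)$ in energy appears in \cite{STZ}. Linearizing a distance constraint only at the pairs which saturate it is familiar from the Gehring link problem \cite{CFKSW}. Our contribution is the combination of these devices in Proposition \ref{prop:var}, and the derivation of Theorem \ref{thm:fb} from it.
\end{remark}

\subsection{Structure of the paper}

The two problems are treated together. Section \ref{sec:ex} deals with existence, by the direct method; the penalized systems studied in \cite{STTZ} are not needed. Section \ref{sec:prop} proves Theorem \ref{thm:prop} and completes the proof of Theorem \ref{thm:ex}. Section \ref{sec:fb} proves Theorem \ref{thm:fb}. The only outside results we use are textbook facts on Sobolev spaces and linear elliptic equations \cite{GT}.

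\section{Existence of minimizers}\label{sec:ex}

Let $R(v)=\int_\Omega|\nabla v|^2/\int_\Omega v^2$. The relaxed form (B$'$) of problem (B) is to minimize $F(R(v_1),\dots,R(v_k))$ among separated $\bv\in H^1_0(\Omega,\R^k)$ with nontrivial components. Testing with first eigenfunctions gives $\inf(\mathrm B')\le\inf(\mathrm B)$.

\begin{lemma}\label{lem:ex}
Problem \textup{(A)} has a minimizer, and all its minimizers are nonnegative. Problem \textup{(B$'$)} has a nonnegative minimizer.
\end{lemma}

\begin{proof}
A vector is separated if and only if, for $i\ne j$, we have $v_i(x)v_j(y)=0$ for a.e.\ $(x,y)$ with $|x-y|<1$. This property is preserved by a.e.\ convergence.

In (A), every competitor satisfies $\bv-\mathbf f\in H^1_0(\Omega_1,\R^k)$, so minimizing sequences are bounded in $H^1$ by the Poincar\'e inequality. In (B$'$), we may take minimizing sequences to be nonnegative with unit $L^2$ norms. They are bounded in $H^1_0$ because $R\ge\lambda_1(\Omega)$ and $F$ is increasing and unbounded in each variable. In both cases a subsequence converges weakly in $H^1$, strongly in $L^2$ and a.e. The limit is a minimizer by lower semicontinuity.

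If $\bu$ minimizes (A), then $(u_1^+,\dots,u_k^+)$ is a competitor, so $\nabla u_i^-=0$ in $\Omega$. Since $u_i^-$ vanishes outside $\Omega$, it vanishes identically.
\end{proof}

From now on $\bu$ is a minimizer of (A), with $\mu_i=0$, or a nonnegative minimizer of (B$'$), with $\mu_i=R(u_i)$ and normalized by \eqref{norm}. At the end of Section \ref{sec:prop} we check that this includes all solutions of (B). We call \emph{admissible} the competitors of the problem at hand, and set
\[
Q_i(v)=\int_\Omega\bigl(|\nabla v|^2-\mu_iv^2\bigr).
\]

\begin{lemma}\label{lem:min}
Let $\bv^t$ be admissible for small $t>0$. Suppose that, as $t\to0^+$, we have $\bv^t\to\bu$ in $L^2$ and $Q_i(v_i^t)\le Q_i(u_i)+tq_i+o(t)$ for each $i$. Then $\sum_iq_i\ge0$.
\end{lemma}

\begin{proof}
For (A) this is immediate. For (B$'$), we have $Q_i(u_i)=0$, and \eqref{norm} gives
\[
R(v_i^t)=\mu_i+\frac{Q_i(v_i^t)}{\int_\Omega(v_i^t)^2}\le\mu_i+\frac{tq_i}{\pa_iF(\mu)}+o(t).
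\]
Hence $F(\mu)\le F(R(v_1^t),\dots,R(v_k^t))\le F(\mu)+t\sum_iq_i+o(t)$.
\end{proof}

\section{Properties of minimizers}\label{sec:prop}

We work with the region that the other components leave available to $u_i$:
\[
Z_i=\bigcup_{j\ne i}K_j,\qquad d_i=\dist(\cdot,Z_i),\qquad U_i=\{x\in\Omega:d_i(x)>1\},
\]
where $d_i\equiv+\infty$ if $Z_i$ is empty.

\begin{lemma}\label{lem:level}
The set $\Sigma_i=\{d_i=1\}$ has finite $\cH^{N-1}$ measure. Consequently $u_i=0$ a.e.\ in $\Omega\setminus U_i$.
\end{lemma}

\begin{proof}
For $x\in\Sigma_i$ choose a unit vector $e(x)$ with $x+e(x)\in Z_i$. If also $x'\in\Sigma_i$, then $|x'-x-e(x)|\ge1$, that is, $(x'-x)\cdot e(x)\le\frac12|x'-x|^2$. Split the bounded set $\Sigma_i$ into finitely many pieces of diameter at most $1/2$, on each of which $e(\cdot)$ stays within $1/4$ of a fixed unit vector $e$. Two points of the same piece satisfy $|(x'-x)\cdot e|\le\frac12|x'-x|$. Thus each piece is a Lipschitz graph over a bounded subset of $e^\perp$. The last assertion follows because $u_i=0$ a.e.\ in $\{d_i<1\}$.
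\end{proof}

\begin{lemma}\label{lem:eq}
We have $-\Delta u_i=\mu_iu_i$ in $U_i$ and $-\Delta u_i\le\mu_iu_i$ weakly in $\Omega$. In problem \textup{(B$'$)} the inequality holds in $\R^N$.
\end{lemma}

\begin{proof}
For $\varphi\in C_c^\infty(U_i)$ and small $t$, replacing $u_i$ by $u_i\pm t\varphi$ is admissible, and Lemma \ref{lem:min} gives the equation. Next let $0\le\varphi\in C_c^\infty(\Omega)$; in (B$'$) we allow $0\le\varphi\in C_c^\infty(\R^N)$. Replacing $u_i$ by $w=(u_i-t\varphi)^+$ is admissible for small $t>0$, and
\begin{equation}\label{trunc}
\nabla w=\mathbf 1_{\{w>0\}}\nabla(u_i-t\varphi),\qquad w^2\ge u_i^2-2tu_i\varphi.
\end{equation}
So Lemma \ref{lem:min} applies with $q_i=-2\int(\nabla u_i\cdot\nabla\varphi-\mu_iu_i\varphi)$ and $q_j=0$ for $j\neq i$.
\end{proof}

\begin{lemma}\label{lem:lip}
Let $U\subset\Lambda\subset\R^N$ be open sets. Suppose that, for some $r>0$, every point of $\pa U\cap\Lambda$ lies on the boundary of a ball of radius $r$ disjoint from $U$. Let $\lambda\ge0$, and let $0\le u\in H^1(\Lambda)$ satisfy
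\[
-\Delta u\le\lambda u\ \text{ in }\Lambda,\qquad-\Delta u=\lambda u\ \text{ in }U,\qquad u=0\ \text{ a.e.\ in }\Lambda\setminus U.
\]
Then $u$ is locally Lipschitz in $\Lambda$.
\end{lemma}

\begin{proof}
Fix $p\in\Lambda$ and decrease $r$ so that $B_{5r}(p)\Subset\Lambda$. Nonnegative subsolutions are locally bounded \cite[Theorem 8.17]{GT}, so $u\le M$ in $B_{5r}(p)$. Let $b$ be the radial solution of $-\Delta b=\lambda M$ in $\{r<|y|<2r\}$ which equals $0$ on the inner sphere and $M$ on the outer one. Then $b(y)\le C(|y|-r)$. Here and below, $C$ depends only on $N,r,\lambda,M$.

Let $x\in U\cap B_r(p)$ and $\rho=\min\{r/2,\dist(x,\pa U)\}$. We claim that $u\le C\rho$ in $B_\rho(x)$. This is clear if $\rho=r/2$. Otherwise take $z\in\pa U$ with $|x-z|=\rho$, and an exterior ball $B_r(a)$ at $z$. The annulus $\{r<|y-a|<2r\}$ contains $B_\rho(x)$ and lies in $B_{5r}(p)$, and $u$ has zero trace on its inner sphere. The weak maximum principle in this annulus gives
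\[
u(y)\le b(y-a)\le C|y-z|\le2C\rho\qquad\forall y\in B_\rho(x),
\]
as claimed. By the interior gradient estimate \cite[Section 3.4]{GT},
\[
|\nabla u(x)|\le C_N\Bigl(\rho^{-1}\sup_{B_\rho(x)}u+\rho\sup_{B_\rho(x)}|\Delta u|\Bigr)\le C.
\]
Since $\nabla u=0$ a.e.\ outside $U$, we conclude that $\nabla u\in L^\infty(B_r(p))$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:ex} and \ref{thm:prop}]
Every $x\in\pa U_i\cap\Omega$ lies in $\Sigma_i$, hence on the boundary of a ball $B_1(y)$ with $y\in Z_i$. This ball is disjoint from $U_i$. Lemma \ref{lem:lip} with $U=U_i$ and $\Lambda=\Omega$ gives the first part of (1). The second part follows with $\Lambda=\R^N$, since $\pa U_i\subset\Sigma_i\cup\pa\Omega$.

By continuity, $u_i$ vanishes on $\Omega\cap\overline{\{d_i<1\}}=\Omega\setminus U_i$. So $S_i\subset U_i$, and Lemma \ref{lem:eq} gives (2). By the strong maximum principle, $S_i$ is a union of connected components of $U_i$. Therefore $\pa S_i\cap\Omega\subset\Sigma_i$, which proves (4). It also shows that each $x\in\pa S_i\cap\Omega$ is at distance $1$ from some $y\in K_j$, $j\ne i$. By separation, $B_1(y)$ misses $K_i$ and $B_1(x)$ misses $Z_i$. In particular $y\in\pa K_j$, and (3) follows.

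It remains to pass from (B$'$) to (B). If $\varphi_n\in C_c^\infty(\Omega)$ converge to $u_i$ in $H^1$, the functions $\min\{\varphi_n^+,(u_i-\eps)^+\}$ have compact support in $S_i$. They converge to $u_i$ in $H^1$ as $n\to\infty$ and then $\eps\to0$. Hence $u_i\in H^1_0(S_i)$ and $\lambda_1(S_i)\le\mu_i$. So $(S_1,\dots,S_k)$ is an optimal partition, and the two infima coincide. Consequently the first eigenfunctions of any optimal partition minimize (B$'$), and everything proved for $\bu$ applies to them.
\end{proof}

\section{Free-boundary condition}\label{sec:fb}

We call $(x,y)$ a \emph{contact pair} if $|x-y|=1$ and $x\in K_i$, $y\in K_j$ for some $i\ne j$. In that case $x\in\pa K_i$ and $y\in\pa K_j$. For $X\in C_c^1(\Omega,\R^N)$ we set
\[
\delta Q_i(X)=\int_\Omega\Bigl((|\nabla u_i|^2-\mu_iu_i^2)\div X-2\langle DX\,\nabla u_i,\nabla u_i\rangle\Bigr).
\]

\subsection{A first-variation inequality}

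The next statement assumes nothing about the free boundary.

\begin{proposition}\label{prop:var}
Let $G\Subset\Omega$ be open, and let $L>0$ be a Lipschitz constant for all the $u_i$ in a neighbourhood of $\overline G$. Suppose that $X\in C_c^1(G,\R^N)$ and $0\le\zeta\in C_c^\infty(G)$ satisfy
\begin{equation}\label{contact}
(X(x)-X(y))\cdot(x-y)+\zeta(x)+\zeta(y)\ge0\qquad\text{for every contact pair }(x,y).
\end{equation}
Then
\begin{equation}\label{var}
\sum_{i=1}^k\delta Q_i(X)+2L\sum_{i=1}^k\int_\Omega u_i(\Delta\zeta+\mu_i\zeta)\ge0.
\end{equation}
\end{proposition}

\begin{proof}
We may assume that \eqref{contact} is strict whenever $x$ or $y$ lies in $\supp X$. Indeed, we can replace $\zeta$ by $\zeta+\eps\zeta_0$, where $0\le\zeta_0\in C_c^\infty(G)$ is positive on $\supp X$, and let $\eps\to0$ at the end.

For small $t>0$, the map $\Phi_t=\mathrm{Id}+tX$ is a diffeomorphism equal to the identity outside $G$. As in \eqref{competitor}, let $w_i=(u_i-tL\zeta)^+$ and $v_i^t=w_i\circ\Phi_t^{-1}$. Then $\bv^t=\bu$ outside $G$, and $\bv^t\to\bu$ in $L^2$.

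\smallskip
\noindent\textbf{Step 1:} $\bv^t$ is separated for small $t$. On the compact set $\bigcup_{i\ne j}K_i\times K_j$ consider the continuous function
\[
g(x,y)=(X(x)-X(y))\cdot\frac{x-y}{|x-y|}+\zeta(x)+\zeta(y).
\]
On the closure of $\{g<0\}$ we have $g\le0$, and one of $x,y$ lies in $\supp X$. So this closure contains no contact pair, and there is $\sigma>0$ such that $|x-y|\ge1+\sigma$ whenever $g(x,y)<0$.

Let $x\in\supp w_i$ and $y\in\supp w_j$, with $i\ne j$. We must show that $|\Phi_t(x)-\Phi_t(y)|\ge1$. If $g(x,y)<0$, this holds as soon as $2t\|X\|_\infty\le\sigma$. Suppose then that $g(x,y)\ge0$. If $\zeta(x)>0$, then $u_i(x)\ge tL\zeta(x)$, so the Lipschitz bound gives $B_{t\zeta(x)}(x)\subset S_i$. The same applies to $y$. Since $\bu$ is separated, it follows that $|x-y|\ge1+t\zeta(x)+t\zeta(y)$. Therefore
\[
|\Phi_t(x)-\Phi_t(y)|\ge(\Phi_t(x)-\Phi_t(y))\cdot\frac{x-y}{|x-y|}\ge1+tg(x,y)\ge1.
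\]

\noindent\textbf{Step 2:} The energy. We change variables and use \eqref{trunc}, together with the expansions $(D\Phi_t)^{-1}=I-tDX+O(t^2)$ and $\det D\Phi_t=1+t\div X+O(t^2)$:
\begin{align*}
Q_i(v_i^t)&=\int_\Omega\Bigl(|(D\Phi_t)^{-T}\nabla w_i|^2-\mu_iw_i^2\Bigr)\det D\Phi_t\\
&\le\int_\Omega\Bigl(|(D\Phi_t)^{-T}\nabla(u_i-tL\zeta)|^2-\mu_i(u_i^2-2tLu_i\zeta)\Bigr)\det D\Phi_t\\
&=Q_i(u_i)+t\,\delta Q_i(X)-2tL\int_\Omega(\nabla u_i\cdot\nabla\zeta-\mu_iu_i\zeta)+O(t^2).
\end{align*}
An integration by parts and Lemma \ref{lem:min} give \eqref{var}.
\end{proof}

\subsection{The regular part of the free boundary}

Let $i$ and $x_0$ be as in Theorem \ref{thm:fb}. Let $\Gamma$ be a small connected open neighbourhood of $x_0$ in $\pa S_i$, which we shrink when needed. Write $\nu=\nu_i$, $\chi_h=\chi_h^i$, and
\[
T(x)=x+\nu(x),\qquad x\in\Gamma.
\]
The differential $DT(x)$ maps $\nu(x)^\perp$ to itself, and is symmetric with eigenvalues $1-\chi_h(x)\ge0$.

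A ball which misses $S_i$ and has $x\in\Gamma$ on its boundary is tangent to $\Gamma$ from outside. In other words,
\begin{equation}\label{normal}
x\in\Gamma,\quad B_{|y-x|}(y)\cap S_i=\emptyset\quad\Longrightarrow\quad y=x+|y-x|\,\nu(x).
\end{equation}
Together with Theorem \ref{thm:prop}(3), this shows that $T(x)$ is the one and only point forming a contact pair with $x\in\Gamma$. Since $\Gamma$ is connected, $T(\Gamma)\subset\pa K_j$ for a single $j\ne i$. This proves the first assertion of Theorem \ref{thm:fb}.

From now on we assume $y_0=T(x_0)\in\Omega$. We fix $G$ and $L$ as in Proposition \ref{prop:var}, with $\Gamma\cup T(\Gamma)\subset G$.

Since $u_i$ vanishes on the $C^2$ boundary portion $\Gamma$, it is $C^1$ in $S_i\cup\Gamma$ \cite[Corollary 8.36]{GT}. By the Hopf lemma, we may assume $(\pa_\nu u_i)^2\ge c>0$ on $\Gamma$. In $S_i$, the equation for $u_i$ shows that the integrand of $\delta Q_i(X)$ is the divergence of
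\[
(|\nabla u_i|^2-\mu_iu_i^2)X-2(X\cdot\nabla u_i)\nabla u_i.
\]
On $\Gamma$ we have $u_i=0$ and $\nabla u_i=(\pa_\nu u_i)\nu$. So the divergence theorem gives
\begin{equation}\label{flux}
\delta Q_i(X)=-\int_\Gamma(\pa_\nu u_i)^2\,X\cdot\nu\qquad\text{if }\supp X\cap\pa S_i\subset\Gamma.
\end{equation}

We use Proposition \ref{prop:var} twice. The first time, we push $S_i$ forward and make room for it by truncation alone.

\begin{lemma}\label{lem:nondeg}
We have $\chi_h(x_0)<1$ for every $h$, and $\displaystyle\liminf_{r\to0}\frac1r\sup_{B_{2r}(y_0)}u_j>0$.
\end{lemma}

\begin{proof}
For small $r$, let $A_r=\{x\in\Gamma:|T(x)-y_0|<r\}$. Choose $\zeta\in C_c^\infty(B_{2r}(y_0))$ with $0\le\zeta\le1$, $\zeta=1$ in $B_r(y_0)$ and $|\Delta\zeta|\le Cr^{-2}$. Given $\eta\in C_c^1(A_r)$ with $0\le\eta\le1$, extend $\eta\nu$ to a $C^1$ field $X$ supported in a small neighbourhood of $\supp\eta$.

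Up to order, the only contact pairs at which $X$ does not vanish are of the form $(x,T(x))$ with $x\in A_r$. For these, the left side of \eqref{contact} equals $1-\eta(x)\ge0$. Thus \eqref{var} and \eqref{flux} give
\[
c\int_\Gamma\eta\le2L\int_\Omega u_j(\Delta\zeta+\mu_j\zeta)\le Cr^{N-2}\sup_{B_{2r}(y_0)}u_j,
\]
with constants independent of $r$ and $\eta$. Letting $\eta\uparrow1$, we may replace $\int_\Gamma\eta$ by $\cH^{N-1}(A_r)$.

Parametrize $\Gamma$ as a graph $\xi\mapsto\gamma(\xi)$ over $\nu(x_0)^\perp$, with $\gamma(0)=x_0$. If $|DT(x_0)\xi|<1$, then $\gamma(r\xi)\in A_r$ for all small $r$. By Fatou's lemma,
\[
\cH^{N-1}\bigl(\{\xi\in\nu(x_0)^\perp:|DT(x_0)\xi|<1\}\bigr)
\le\liminf_{r\to0}\frac{\cH^{N-1}(A_r)}{r^{N-1}}
\le C\liminf_{r\to0}\frac1r\sup_{B_{2r}(y_0)}u_j.
\]
The left side is positive, and it is infinite if some $\chi_h(x_0)$ equals $1$. The right side is finite, because $u_j$ is Lipschitz near $y_0$ and $u_j(y_0)=0$. Both claims follow.
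\end{proof}

\begin{lemma}\label{lem:smooth}
After shrinking $\Gamma$, there is an open neighbourhood $W$ of $y_0$ such that $\pa K_j\cap W=\pa S_j\cap W=T(\Gamma)$. This is a $C^m$ hypersurface, $T$ is a $C^1$ diffeomorphism onto it, and $\nu_j\circ T=-\nu$. Moreover, each $x\in\Gamma$ is the only point forming a contact pair with $T(x)$.
\end{lemma}

\begin{proof}
We first show that $x_0$ is the only point of $Z_j$ nearest to $y_0$. Let $z\in Z_j$ satisfy $|z-y_0|=1$. Since $T(\Gamma)\subset K_j$, the function $|T-z|^2$ on $\Gamma$ has a minimum at $x_0$. By Lemma \ref{lem:nondeg}, the range of $DT(x_0)$ is all of $\nu(x_0)^\perp$. Hence $z=y_0\pm\nu(x_0)$, where the minus sign gives $x_0$. If both points belonged to $Z_j$, we would have
\[
d_j(y)\le\min_\pm|y-y_0\pm\nu(x_0)|\le\sqrt{1+|y-y_0|^2}\le1+|y-y_0|^2.
\]
As $u_j$ vanishes where $d_j\le1$, this would give $u_j(y)\le L(d_j(y)-1)^+\le L|y-y_0|^2$ near $y_0$, contradicting Lemma \ref{lem:nondeg}.

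By Lemma \ref{lem:nondeg} again, $\Psi(x,s)=x+s\nu(x)$ is a $C^{m-1}$ diffeomorphism from a neighbourhood of $(x_0,1)$ in $\Gamma\times\R$ onto a neighbourhood of $y_0$. Let $y$ be close to $y_0$. By compactness and the uniqueness just proved, any point $p$ of $Z_j$ nearest to $y$ is close to $x_0$, and so lies on $\Gamma$. Then \eqref{normal} gives $(p,d_j(y))=\Psi^{-1}(y)$.

Thus, for $\Gamma$ and $\tau>0$ small, every point $\Psi(x,s)$ of $W=\Psi(\Gamma\times(1-\tau,1+\tau))\subset\Omega$ has $x$ as its unique nearest point in $Z_j$, and
\[
d_j(\Psi(x,s))=s,\qquad\nabla d_j(\Psi(x,s))=\nu(x).
\]
In particular $d_j\in C^m(W)$, and $T(\Gamma)=W\cap\{d_j=1\}$ is a $C^m$ hypersurface. The set $U_j\cap W=\Psi(\Gamma\times(1,1+\tau))$ is connected, and it meets $S_j$ because $y_0\in\overline{S_j}$. Since $S_j$ is a union of components of $U_j$, we get $S_j\cap W=W\cap\{d_j>1\}$. All the assertions follow.
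\end{proof}

The second time we use Proposition \ref{prop:var}, both ends of each contact pair move by the same vector.

\begin{proof}[Conclusion of the proof of Theorem \ref{thm:fb}]
Only \eqref{fbc} remains. Given $\eta\in C_c^1(\Gamma)$, choose a $C^1$ field $X$, supported in a small neighbourhood of $\supp\eta\cup T(\supp\eta)$, such that
\[
X(x)=X(T(x))=\eta(x)\nu(x)\qquad\forall x\in\Gamma.
\]
Up to order, a contact pair with an endpoint in $\supp X$ has the form $(x,T(x))$ with $x\in\Gamma$. So $X$ takes equal values at the two ends of every contact pair. Proposition \ref{prop:var}, applied to $\pm X$ with $\zeta=0$, gives $\delta Q_i(X)+\delta Q_j(X)=0$. By \eqref{flux} and its analogue for $u_j$ on $T(\Gamma)$,
\[
\int_\Gamma\eta\,(\pa_\nu u_i)^2=\int_{T(\Gamma)}(\eta\circ T^{-1})\,(\pa_\nu u_j)^2
=\int_\Gamma\eta\,\bigl((\pa_\nu u_j)^2\circ T\bigr)\prod_{h=1}^{N-1}(1-\chi_h).
\]
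Since $\eta$ is arbitrary and $\pa_\nu u_i\neq0$, the first equality in \eqref{fbc} follows.

Finally, differentiating $\nu_j\circ T=-\nu$ along the principal directions at $x_0$ gives
\[
\bigl(1-\chi_h^i(x_0)\bigr)\,\chi_h^j(y_0)=-\chi_h^i(x_0),\qquad h=1,\dots,N-1,
\]
which yields the second equality.
\end{proof}

\end{document}
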